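# Congruences for meromorphic modular forms without hypergeometric sums or half-integral weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs of both main theorems of P. Zhang's *Elliptic curves and Fourier coefficients of meromorphic modular forms*. The first follows in a few lines from the Hasse invariant, together with the extension to small primes that Zhang conjectured. The second follows by counting lattices from the integrality of certain CM traces. We prove that integrality directly, with the residue theorem.

## 1. Statements and previous work

Throughout, $k=2s\ge4$ is even and $r=s-1$. For even $\kappa=\kappa'+12\delta$ with $\kappa'\in\{0,4,6,8,10,14\}$, put $g_\kappa=E_{\kappa'}\Delta^\delta$.

A *relation* is a finitely supported integer sequence $\lambda=(\lambda_m)_{m\ge1}$ with $\sum\lambda_ma_m(h)=0$ for every level one cusp form $h$ of weight $k$. Fix a relation and write $F|\lambda=\sum\lambda_mF|T_{m,k}$.

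**Theorem A.** *Let $C$ be an elliptic curve over a number field $K$. Let $\mathfrak p$ be a prime of good reduction, with norm $\mathbf N$ and Frobenius trace $a_{\mathfrak p}$. Assume that*

- *$j(C)\not\equiv0\pmod{\mathfrak p}$ if $k\not\equiv2\pmod 3$;*
- *$j(C)\not\equiv1728\pmod{\mathfrak p}$ if $4\mid k$.*

*Let $g\in\mathcal O_K[[q]]$ be a holomorphic modular form of level one and weight $k$, and put $F=g/(j-j(C))$. Then for all $n\ge1$,*
$$a_{n\mathbf N}(F|\lambda)\equiv a_{\mathfrak p}^{\,k-2}a_n(F|\lambda)\pmod{\mathfrak p}.$$

Next fix a fundamental discriminant $D_0<0$. Put
$$(\chi,\chi')=\begin{cases}\big(1,(\tfrac{D_0}{\cdot})\big)&s\text{ even},\\ \big((\tfrac{D_0}{\cdot}),1\big)&s\text{ odd},\end{cases}$$
and let $N$ be the conductor of $\chi$.

Let $\mathcal Q_D$ be the set of $\mathrm{SL}_2(\mathbb Z)$-classes of positive definite integral binary quadratic forms of discriminant $D$. Write $\alpha_Q\in\mathbb H$ for the root of $Q$, and $w_Q$ for the order of its stabilizer in $\mathrm{PSL}_2(\mathbb Z)$. Put $\theta=q\,d/dq$, and let $\partial=\theta-\kappa/(4\pi\operatorname{Im}\tau)$ be the raising operator in weight $\kappa$. For $f$ of weight $2-k$ and $A\ge1$, define
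$$t_A(f)=N^{s-1/2}|D_0|^{-s/2}\sum_{\substack{Q\in\mathcal Q_{A^2D_0}\\ Q\text{ primitive}}}\frac{\partial^rf(\alpha_Q)}{w_Q}.$$
Zhang's normalized form of discriminant $A^2D_0$ is
$$\widetilde{\mathcal G}(z)=t_A\big(G_k(z,\cdot)\big),\qquad G_k(z,\tau)=\frac{g_k(z)g_{2-k}(\tau)}{j(z)-j(\tau)}.$$

**Theorem B.** *We have $\widetilde{\mathcal G}\in\mathbb Z[[q]]$, and $n^r\mid a_n(\widetilde{\mathcal G}|\lambda)$ for all $n\geq 1$. For every prime $p\nmid A$ and all $n,l\ge1$,*
$$a_{np^l}(\widetilde{\mathcal G}|\lambda)\equiv\chi'(p)\,p^r\,a_{np^{l-1}}(\widetilde{\mathcal G}|\lambda)\pmod{p^{(k-1)l}}.$$

**Previous work.** Zhang proved Theorem A for $\mathfrak p\nmid 6\,j(C)(j(C)-1728)$ [Z, Theorems 1.9 and 6.1]. His proof reduces to weight 4 and uses the Fricke–Klein and Clausen identities and a truncated ${}_3F_2$ congruence. He conjectured the remaining primes over $\mathbb Q$ [Z, Remark 3.2].

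Theorem B is [Z, Theorem 1.11], with its parts (2), (3a) and (3b) combined in one formula. Zhang's proof extends those of Li–Neururer [LN] and Paşol–Zudilin [PZ]. It uses integral bases and Hecke operators in half-integral weight, and the Shimura lift computed by Duke–Jenkins [DJ1]. Löbrich–Schwagenscheidt [LS] had obtained closely related divisibility results from half-integral weight Poincaré series and Kloosterman–Salié identities.

There are also cohomological approaches by Allen–Long–Saad [ALS], who exclude small primes, and Bordignon [B]. To my knowledge, Zhang's are the only earlier proofs of his two theorems in full.

**What is new.**

1. The proof of Theorem A (§§2–3) treats all weights at once, uses no hypergeometric functions, and settles the conjecture in [Z, Remark 3.2].
2. The proof of Theorem B (§§2, 4, 5) uses no half-integral weight forms, lifts, Poincaré series or Kloosterman sums.

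The trace integrality used in §4 is a case of the main theorem of [DJ1]. A reader who grants that paper, as Zhang does, can stop after §4. We do not assume it: §5 gives a new proof in integral weight.

The idea of applying the residue theorem to a Hecke correspondence comes from Eichler's trace formula [E] and Zagier's recursions for traces of singular moduli [Za]. Section 2 is a form of the duality in [DJ2], and the interpretation of coefficients as traces appears in [DJ1, LS].

## 2. Coefficients are values of forms of negative weight

Let $\mathcal F=g_{2-k}\mathbb Z[j]$. This is the module of weakly holomorphic level one forms of weight $2-k$ with integer coefficients. For $f\in\mathcal F$, define the Hecke translate
$$f_n=\sum_{ad=n}d^{2r}\sum_{b\bmod d}f\Big(\frac{a\tau+b}{d}\Big)=\sum_{ad=n}d^{k-1}\sum_m a_{dm}(f)q^{am}\in\mathcal F.\tag{1}$$

Write $\operatorname{CT}$ for the constant term of a $q$-series. We have $g_kg_{2-k}=-\theta j$. Moreover $\operatorname{CT}(-j^m\theta j)$ is $1$ for $m=-1$ and $0$ for every other integer $m$. Hence, for every polynomial $P$,
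$$\operatorname{CT}\frac{g_kg_{2-k}P(j)}{j-c}=P(c).\tag{2}$$

**Lemma 1.** *There is $f\in\mathcal F$ such that $a_n(F|\lambda)=\operatorname{CT}(f_nF)$ for all $n\ge1$ and all $F\in q\mathbb C[[q]]$.*

*Proof.* Write $g_k=q^\delta+\cdots$, so that $g_{2-k}=q^{-\delta-1}+\cdots$. Choose $f\in\mathcal F$ with $a_{-m}(f)=\lambda_m$ for all $m>\delta$.

For a cusp form $h$ of weight $k$ we have $fh\in\mathbb C[j]\,\theta j$, so $\operatorname{CT}(fh)=0$. Thus $(\lambda_m-a_{-m}(f))_m$ is a relation supported on $m\le\delta$. Testing it on the cusp forms $g_kj^i$, $0\le i<\delta$, shows that it is zero. Now (1) gives
$$\operatorname{CT}(f_nF)=\sum_m\lambda_m\sum_{d\mid(m,n)}d^{k-1}a_{mn/d^2}(F)=a_n(F|\lambda).\qquad\square$$

## 3. Proof of Theorem A

Let $p$ be the residue characteristic. We use three standard facts, valid for every $p$.

- Modular forms mod $p$ with the same weight and $q$-expansion are equal [K1, Ch. 1].
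- The Hasse invariant $H$ is a level one form mod $p$ of weight $p-1$, with $q$-expansion $1$ [K1, §2.0].
- If $\omega$ is a nonzero invariant differential on the reduction $\bar C/\mathbb F_{\mathbf N}$, then $a_{\mathfrak p}=H(\bar C,\omega)^{(\mathbf N-1)/(p-1)}$ in $\mathbb F_{\mathbf N}$ [K2].

Take $f$ from Lemma 1. Modulo $p$, the terms of (1) with $p\mid d$ vanish, so $f_{np}(q)\equiv f_n(q^p)\equiv f_n(q)^p$. Iterating and equalizing weights gives an identity of modular forms mod $p$:
$$f_{n\mathbf N}=H^{(k-2)(\mathbf N-1)/(p-1)}f_n^{\mathbf N}.$$
Evaluate it at $(\bar C,\omega)$. Since $x^{\mathbf N}=x$ in $\mathbb F_{\mathbf N}$,
$$f_{n\mathbf N}(\bar C,\omega)=a_{\mathfrak p}^{\,k-2}f_n(\bar C,\omega).\tag{3}$$

The form $g_{2-k}$ has a factor $E_4$ only if $k\not\equiv2\pmod3$, and a factor $E_6$ only if $4\mid k$. As $E_4^3=j\Delta$ and $E_6^2=(j-1728)\Delta$, the hypotheses give $g_{2-k}(\bar C,\omega)\ne0$.

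Write $f_n=g_{2-k}P_n(j)$ and $g=g_kR(j)$, with $P_n\in\mathbb Z[X]$ and $R\in\mathcal O_K[X]$. By Lemma 1 and (2),
$$a_n(F|\lambda)=R(j(C))\,P_n(j(C)).$$
Multiplying (3) by $R(j(\bar C))/g_{2-k}(\bar C,\omega)$ proves the theorem. $\square$

## 4. Proof of Theorem B

The following is proved in §5.

**Proposition 2.** *For all $f\in\mathcal F$ and $A\ge1$,*
$$y_A(f):=\sum_{m\mid A}\chi(m)\,t_{A/m}(f)\in A^s\mathbb Z.$$

By Möbius inversion, every $t_A(f)$ is an integer. The Fourier coefficients of $G_k(z,\tau)$ in $z$ belong to $\mathcal F$, so $\widetilde{\mathcal G}\in\mathbb Z[[q]]$. With $f$ as in Lemma 1, formula (2) gives $a_n(G_k(\cdot,\tau)|\lambda)=f_n(\tau)$. Therefore
$$a_n(\widetilde{\mathcal G}|\lambda)=t_A(f_n).\tag{4}$$

Now let $f\in\mathcal F$ be arbitrary. Regard $\partial^rf$, which has weight zero, as a function of lattices up to homothety. Applying $\partial^r$ to (1) produces the factor $d^{2r}(a/d)^r=n^r$, so
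$$\partial^rf_n(\Lambda)=n^r\sum_{[\Lambda:\Lambda']=n}\partial^rf(\Lambda').$$

Classes of primitive forms of discriminant $A^2D_0$ correspond to homothety classes of lattices in $\mathbb Q(\sqrt{D_0})$ whose multiplier ring has conductor $A$. Count the pairs $\Lambda'\subset\Lambda$ up to homothety, weighted inversely by their automorphisms, starting from $\Lambda'$. This gives
$$t_A(f_n)=n^r\sum_{A'}\rho_n(A,A')\,t_{A'}(f).\tag{5}$$
Here $\rho_n(A,A')$ is the number of lattices of conductor $A$ that contain a given lattice of conductor $A'$ with index $n$. It does not depend on the given lattice, because a lattice is locally principal over its multiplier ring. Equations (4) and (5) prove the divisibility by $n^r$.

Take $n=p^l$ with $p\nmid A$. Only $A'=Ap^i$ can occur in (5). Let $\mathcal O_p$ be the maximal order completed at $p$. Locally at $p$, the lattices to be counted are fractional $\mathcal O_p$-ideals containing $\mathcal O_p\Lambda'$, and $\Lambda'$ has index $p^i$ in $\mathcal O_p\Lambda'$. So their number is the number of ideals of norm $p^{l-i}$, namely $(\chi*\chi')(p^{l-i})$. Hence
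$$\begin{aligned}t_A(f_{p^l})-\chi'(p)p^r\,t_A(f_{p^{l-1}})&=p^{rl}\sum_{i=0}^l\chi(p^{l-i})\,t_{Ap^i}(f)\\&=p^{rl}\sum_{m\mid A}\mu(m)\chi(m)\,y_{Ap^l/m}(f).\end{aligned}$$
By Proposition 2, this is divisible by $p^{rl+sl}=p^{(k-1)l}$.

For $p\nmid n$, apply this to $f_n$, using $(f_n)_{p^l}=f_{np^l}$ and (4). For $p\mid n$, move the $p$-part of $n$ into $p^l$, which only strengthens the congruence. $\square$

## 5. Integrality of the traces

Fix $f\in\mathcal F$. From now on, "integral" refers to algebraic integers, and $\mathrm e(x)=\exp(2\pi ix)$.

Let $M=N$; if $N$ is odd, we also allow $M=2N$. Let $\psi$ be the Dirichlet character mod $M$ induced by $\chi$, so that $\psi(-1)=(-1)^s$. Put
$$W_M(Q)=\sum_{x\in\mathbb P^1(\mathbb Z/M)}\psi(Q(x)),\qquad c_M(D)=\frac{M^r}{\sqrt N\,|D|^{s/2}}\sum_{Q\in\mathcal Q_D}\frac{W_M(Q)}{w_Q}\,\partial^rf(\alpha_Q).$$
Set $c_M(D)=0$ unless $D$ is a negative discriminant, and write $c=c_N$.

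**Proposition 3.** *For every $n\ge1$, the sum $S_M(n)=\sum_{t\in\mathbb Z}c_M(t^2-4n)$ is integral.*

### 5.1. Proposition 3 implies Proposition 2

We first recall two facts about CM values (cf. [M]). Let $s_2(\Lambda)$ be the Hecke-regularized sum $\sum'_{\omega\in\Lambda}\omega^{-2}$, so that $s_2(\mathbb Z\tau+\mathbb Z)=\frac{\pi^2}{3}E_2^*(\tau)$. If $\sqrt D$ is an endomorphism of $\mathbb C/\Lambda$, then
$$\sum_{0\ne x\in\ker\sqrt D}\wp(x)=s_2(\Lambda/\sqrt D)-|D|s_2(\Lambda)=2D\,s_2(\Lambda).$$
Also, $\partial^rf$ is a fixed weight zero polynomial over $\mathbb Q$ in $E_2^*,E_4,E_6,\Delta^{-1}$. It follows that:

**(i)** $\operatorname{Aut}(\mathbb C)$ permutes the values $\partial^rf(\alpha_Q)$, for $Q$ primitive of a given discriminant. So they are algebraic, and $t_A(f)\in\mathbb Q$.

**(ii)** For odd $D$, these values are 2-adically bounded, independently of $D$. Indeed, a CM curve has a model with good reduction above 2, and on that model $12\wp(x)$ is 2-integral at nonzero points of odd order.

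Let $Q$ be primitive of discriminant $D=A^2D_0$. Modulo each prime dividing $N$, it is a nonzero multiple of the square of a linear form. So $Q(x)$ is a unit at exactly $N$ points of $\mathbb P^1(\mathbb Z/N)$. Lift such a point to a primitive vector with $Q(x)$ prime to $2D$. Then $D$ is a square modulo $Q(x)$, so $\chi(Q(x))=1$. Thus $W_N(mQ)=N\chi(m)$, and
$$y_A(f)=A^s\,c(A^2D_0).$$

By (i), it suffices to show that $|c(D)|_p\le1$ for every $D$ and every $p$-adic absolute value on $\overline{\mathbb Q}$.

If $N$ is even, then $c(D)=0$ for odd $D$. Indeed, a form $Q$ of odd discriminant is equivalent over $\mathbb Z_2$ to $aQ$ for every unit $a$. The 2-part of $\chi$ is nontrivial, so $W_N(Q)=0$.

If $N$ is odd, then $W_{2N}(Q)$ is $W_N(Q)$ times the number of points of $\mathbb P^1(\mathbb F_2)$ at which $Q$ is odd. For discriminant $t^2-4n$, this number is $2-(-1)^n$ if $t$ is odd, $0$ if $2\mid Q$, and $2$ otherwise. Therefore
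$$2^sS_N(n)-S_{2N}(n)=(-1)^n2^s\sum_{t>0\text{ odd}}c(t^2-4n)+\chi(2)\sum_{t\in\mathbb Z}c(t^2-n).\tag{6}$$

Now induct on $|D|$. The sum $S_N(n)$ is $c(-4n)$ plus earlier terms. The sum (6) is $\pm2^sc(1-4n)$ plus integer multiples of earlier terms. This settles every case except $p=2$ with $N$ odd.

In that case $\beta=\sup_{D\text{ odd}}|c(D)|_2$ is finite by (ii). By (6),
$$\Big|\sum_tc(t^2-n)\Big|_2\le\max(1,2^{-s}\beta).$$
Induction on $n$ gives the same bound for every $|c(-n)|_2$. Hence $\beta\le1$, and $|c(D)|_2\le1$ for all $D$. $\square$

It remains to prove Proposition 3. We express $S_M(n)$ through the diagonal entries of matrices with integral entries.

### 5.2. An integral operator

Let $G=\Gamma_0(M)$, and let $V$ be the space of weakly holomorphic forms of weight $1-r$ and character $\psi$ on $G$.

Since $\gcd(u,M/u)\le2$ for all $u\mid M$, the cusps are indexed by the divisors $u$ of $M$. The cusp $u$ is represented by $\sigma_u=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$ and has width $h_u=M/\gcd(u^2,M)$. The Fourier exponents there run through a coset of $h_u^{-1}\mathbb Z$ determined by $\psi$. Write $q_u^\nu$ for the corresponding monomials.

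Taking expansions at all cusps embeds $V$ in the space $\mathcal L$ of tuples of formal Laurent series in these monomials. A tuple is *integral* if all its coefficients are. An operator is *integral* if it preserves integral tuples.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, write $h|\gamma=(cz+d)^{-\kappa}h(\gamma z)$ in weight $\kappa$. By Bol's identity, $\theta^r$ carries weight $1-r$ to weight $s$, compatibly with the action of $\mathrm{SL}_2(\mathbb Z)$. Fix $n$ and define
$$Bg=\frac{M^r}{\sqrt N}\sum_{\gamma}\psi(c)\,(\theta^rg)|\gamma,$$
where $\gamma$ runs over the integer matrices of determinant $n$, modulo $G$ on the left. Multiplying $\gamma$ on either side by an element of $G$ multiplies $\psi(c)$ by the character of that element. So $B$ is well defined, and $fB$ maps $V$ to $V$.

At the cusp $v$, use the representatives $\sigma_u\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)\sigma_v^{-1}$, with $u\mid M$, $ad=n$, $d>0$ and $b\bmod h_ud$. They extend $B$ to the operator $\sum_{ad=n}B_a$ on $\mathcal L$, where
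$$B_a\,q_u^\nu=\sum_{v\mid M}\Bigg(\frac{M^r\nu^r}{\sqrt N\,d^s}\sum_{b\bmod h_ud}\psi(ua-vd-uvb)\,\mathrm e(\nu b/d)\Bigg)q_v^{\nu a/d}.\tag{7}$$

**Lemma 4.** *Each $B_a$ is integral.*

*Proof.* The inner summand in (7) has period $h_ud$, so the inner sum is $h_ud$ times its mean over $b\in\mathbb Z$.

By Gauss sums, $\psi(x)$ is $\sqrt N/M$ times an integral combination of the functions $\mathrm e(mx/M)$. (For $M=2N$, use $\psi(x)=\chi(x)(1-(-1)^x)/2$.) So the mean is an integral multiple of $\sqrt N/M$, and it vanishes unless $\nu/d\in(u/M)\mathbb Z$.

Each coefficient in (7) is therefore an integral multiple of $h_uu^r/M$. For $r\ge2$ this is an integer because $M\mid h_uu^2$. For $r=1$ we have $M\le2$ and $h_uu=M$. $\square$

### 5.3. An integral projection

Let $\Pi:\mathcal L\to\mathcal L$ keep only the terms with negative exponent. Call a projection $P$ of $\mathcal L$ onto $V$ *admissible* if, for some $\ell$, the operator $P-\Pi$ kills $O(q^\ell)$ and takes values in $O(q^{-\ell})$.

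**Lemma 5.** *There is an integral admissible projection.*

*Proof.* Start with an eta quotient of character $\chi$ on $\Gamma_0(N)$. Take $1$ if $N=1$, take $\eta(N\tau)^3/\eta(\tau)^{3N}$ if $N>1$ is odd, and take $\vartheta(\tau)\vartheta(N\tau/4)$ if $N$ is even. Here $\vartheta=\sum q^{m^2}=\eta(2\tau)^5/(\eta(\tau)\eta(4\tau))^2$. Multiply by a suitable $g_\kappa$ to get $g\in V$.

For $m\mid M$, the expansion of $\eta(m\tau)$ at $v$ is a root of unity times
$$\sqrt{(m,v)/m}\;q^{(m,v)^2/(24m)}(1+\text{higher terms with integral coefficients}).$$

Fix $u$, and put $U=(M/u)^{12}\Delta(\tau)\Delta(M\tau)/\Delta(u\tau)^2$. Up to a root of unity, its leading term at $v$ is
$$\big(uv/(u,v)^2\big)^{12}\;q^{\,1+v^2/M-2(u,v)^2/u}.$$
The exponent has a strict minimum at $v=u$. This is clear among the multiples of $u$, and for the other $v$ it follows from $(u,v)\le u/2$. The minimum has denominator $h_u$.

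Scale $g$ to have leading coefficient $1$ at $u$. Its leading coefficient at $v$ then involves only primes dividing $uv/(u,v)^2$. So for $m$ large and $i\ge0$, the form $gU^mj^i$ is integral, its smallest exponent occurs only at $u$, and the coefficient there is a root of unity. Every sufficiently negative exponent at $u$ arises in this way.

By triangular elimination, there is an integer $\ell>0$ such that every $q_u^\nu$ with $\nu<-\ell$ agrees, up to $O(q^{-\ell})$, with an integral form $P_1q_u^\nu\in V$. Set $P_1=0$ on $O(q^{-\ell})$.

The space $V_\ell=V\cap O(q^{-\ell})$ is finite-dimensional. It is spanned by the lattice $X$ of its elements with coefficients in $\mathbb Z[\mathrm e(1/M)]$ at all cusps. This is the standard bounded denominators property [DR, VII.3], applied to $\Delta^\ell V_\ell$.

The coefficient functionals generate a lattice whose dual is $X$, so they generate $X^\vee$. Write $\mathrm{id}_X\in X\otimes X^\vee$ using finitely many of them. This gives an integral projection $P_2$ of $O(q^{-\ell})$ onto $V_\ell$ that depends on finitely many coefficients. Take $P_1+P_2(1-P_1)$. $\square$

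### 5.4. Proof of Proposition 3

For a meromorphic form $\Omega$ of weight 2 on $G$, the residue theorem reads
$$\sum_uh_u\operatorname{CT}(\Omega|\sigma_u)=-2\pi i\sum_{\alpha\in G\backslash\mathbb H}\frac{\operatorname{Res}_\alpha\Omega}{|G_\alpha/\{\pm1\}|}.\tag{8}$$

**A Cauchy kernel.** Let $Y=\Gamma(3M)\backslash\mathbb H$. The surface $Y\times Y$ is affine. Hence there is an algebraic form of weights $(1-r,1+r)$ on it whose only pole is a simple pole along the diagonal, with prescribed constant residue. Average it over $G\times G$ against $\psi$ and rescale. We obtain a form $\mathcal K(w,z)$, of character $\psi$ in each variable and meromorphic at the cusps. Its poles in $\mathbb H^2$ lie on $w\in Gz$, and its principal part on the diagonal is $1/(2\pi i(w-z))$.

Define $P:\mathcal L\to V$ by expanding in $z$:
$$\mathcal K(w,\cdot)|\sigma_u=\frac1{h_u}\sum_\nu(Pq_u^\nu)(w)\,\mathrm e(-\nu z).$$
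Applying (8) to $g(z)\mathcal K(w,z)$ shows that $Pg=g$ for $g\in V$.

Near a pair of cusps $(u,v)$, the form $\mathcal K$ is a convergent double Laurent series with exponents bounded below, plus, when $u=v$, the meromorphic function
$$\mathcal K_0=\begin{cases}\ \ h_u^{-1}\sum_{\nu<0}\mathrm e(\nu(w-z))&\operatorname{Im}w<\operatorname{Im}z,\\-h_u^{-1}\sum_{\nu\ge0}\mathrm e(\nu(w-z))&\operatorname{Im}w>\operatorname{Im}z.\end{cases}\tag{9}$$
Indeed, $\mathcal K_0$ has the same principal parts along $w\in z+h_u\mathbb Z$. The double series is thus the kernel of $P-\Pi$, and $P$ is admissible.

Now apply $B$ in the variable $w$. The principal parts of $B_w\mathcal K$ are
$$-\frac{M^r}{\sqrt N}\,\frac{r!}{(2\pi i)^s}\,\frac{\psi(c)}{\big((cw+d)z-aw-b\big)^s},\tag{10}$$
one for each pair $\pm\gamma$ of integer matrices of determinant $n$. If $M=1$ and $n$ is a square, subtract the term with $\gamma$ scalar; it is invariant under the simultaneous action of $G$ on $w$ and $z$. For $M>1$ that term is absent, since $\psi(0)=0$. Set $w=z$ and multiply by $f(z)$. We apply (8) to the resulting weight 2 form $\Omega$.

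**The residues.** At $w=z$, the denominator in (10) is $Q(z,1)^s$ with $Q=[c,d-a,-b]$. The elliptic $\pm\gamma$ correspond bijectively to pairs $(t,Q)$ with $Q$ positive definite of discriminant $D=t^2-4n$. Here $t=a+d$ and $\psi(c)=\psi(Q(1,0))$. In weight $-2r$,
$$\partial^rf(\alpha)=(\alpha-\bar\alpha)^s\,\theta^r\big[(z-\bar\alpha)^{-s}f(z)\big]_{z=\alpha},$$
and therefore
$$\operatorname{Res}_{\alpha_Q}\frac{f(z)}{Q(z,1)^s}=\frac{(2\pi i)^r}{r!}\,\frac{\partial^rf(\alpha_Q)}{(i\sqrt{|D|})^s}.$$
Summing over $G\backslash\mathrm{SL}_2(\mathbb Z)\cong\mathbb P^1(\mathbb Z/M)$ turns $\psi(Q(1,0))$ into $W_M(Q)$. So the right side of (8) is $i^{-s}S_M(n)$.

**The constant terms.** Write $\operatorname{tr}$ for the sum of the diagonal entries with respect to the monomials $q_u^\nu$. The double series contributes $\operatorname{tr}fB(P-\Pi)$ to the left side of (8).

The operator $B_a$ evaluates the first variable at $(az+b)/d$. So we must use the first expansion in (9) when $a<d$, and the second when $a>d$. This gives
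$$i^{-s}S_M(n)=\operatorname{tr}fB(P-\Pi)+\sum_{a<d}\operatorname{tr}fB_a\Pi-\sum_{a>d}\operatorname{tr}fB_a(1-\Pi)+Z,\tag{11}$$
where $Z$ is the contribution of $\mathcal K_0$ for $a=d$. Each trace has finitely many nonzero terms, by admissibility, (7), and the finite pole order of $f$.

The first trace is the same for any other admissible projection $P'$. Indeed, $P'-P$ has finite rank and kills $V$. So it is a finite sum $\sum v_i\otimes\xi_i$, with $v_i\in V$ and functionals $\xi_i$ that kill $V$ and some $O(q^\ell)$. Since $fBV\subset V$,
$$\operatorname{tr}fB(P'-P)=\sum_i\xi_i(fBv_i)=0.$$
By Lemmas 4 and 5, all the traces in (11) are therefore integral.

**The term $Z$.** This term is zero unless $n$ is a square. In that case, by Lipschitz's formula, $B_{\sqrt n}\mathcal K_0$ at $(u,u)$ equals
$$-\frac{M^r}{\sqrt N}\frac{r!}{(2\pi i)^s}\sum_{b\in\mathbb Z}\frac{\psi(-u^2b)}{(\sqrt n\,(z-w)-b)^s}.$$
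The term $b=0$ is absent or has been subtracted. Only $u=1$ contributes, and $h_1=M$. Hence
$$Z=-a_0(f)\,\frac{M^s}{\sqrt N}\,\frac{2\,r!}{(2\pi i)^s}\,L(s,\psi).$$
By the functional equation, $Z$ is a power of $i$ times $a_0(f)L(1-s,\chi)$, with an extra factor $2^s-\chi(2)$ if $M=2N$.

It remains to check that $a_0(f)L(1-s,\chi)$ is $p$-integral for each prime $p$. Choose $x>1$ prime to $pN$ that is a primitive root mod $p^2$; for $p=2$, choose $x\equiv5\pmod 8$ instead. We use the classical identity
$$(\chi(x)x^s-1)\,L(1-s,\chi)=\sum_{\zeta^x=1,\ \zeta\ne1}\Big(T\frac{d}{dT}\Big)^r\,\frac{\sum_{m=1}^N\chi(m)T^m}{1-T^N}\bigg|_{T=\zeta}.$$
The right side is $p$-integral, because $1-\zeta^N$ divides $x$. So $(x^k-1)L(1-s,\chi)$ is $p$-integral.

If $p-1\nmid k$, then $x^k-1$ is a $p$-adic unit and we are done. Otherwise $v_p(x^k-1)=1+v_p(2k)$. From $\operatorname{CT}(fE_k)=0$ we get $a_0(f)\in\frac{2}{\zeta(1-k)}\mathbb Z$. The von Staudt–Clausen theorem then gives $v_p(a_0(f))\ge1+v_p(2k)$.

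Thus $Z$ is integral. This proves Proposition 3, and with it Proposition 2 and Theorem B. $\square$

**Example.** Take $k=4$, $M=n=1$ and $f=E_4E_6/\Delta=q^{-1}-240+\cdots$. The traces in (11) vanish, so $c(-4)+2c(-3)=-240\,\zeta(-1)=20$. This agrees with the values $c(-3)=64$ and $c(-4)=-108$, the leading coefficients of $\widetilde{\mathcal G}=64E_4/j$ and $\widetilde{\mathcal G}=-108E_4/(j-1728)$.
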